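# Blow-up in the supercooled Stefan problem with transport noise: a proof with one travelling test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ledger and Søjmark proved that weak solutions of the supercooled Stefan problem with transport noise jump with positive probability if the initial temperature is below the critical value at a point of right-continuity. We prove this in half a page, directly from the definition of a weak solution, using one travelling test function and Girsanov's theorem with a constant drift. The proof needs no continuity of the initial profile, and it gives blow-up with positive probability before any prescribed time. Independently, we give a short proof of their second main result, on the minimal solution and its jumps.

## 1. The theorem

Fix $\kappa,\lambda>0$, $s_0\ge0$ and $\theta$ with $\theta^2<2\kappa$. Let $W$ be a Brownian motion with its usual augmented filtration. The unknowns are the freezing front $s(t)$ and the temperature $v(t,x)$. We work with
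$$u_t=-v(t,\cdot)/(\lambda\kappa),$$
so the critical temperature $-\lambda\kappa$ corresponds to $u=1$. The initial profile $u_0\in L^1\cap L^\infty(\mathbb R)$ is nonnegative and supported in $[s_0,\infty)$. Write $M=\|u_0\|_\infty$ and $\langle g,h\rangle=\int_{\mathbb R}gh\,dx$.

The following is Definition 2.3 of [LS], with the equation divided by $-\lambda\kappa$.

**Definition.** A *weak solution* is an adapted pair $(u,s)$, starting from $(u_0,s_0)$, with these properties.

* The front $s$ is nondecreasing and càdlàg.
* Each $u_t\in L^1$ is supported in $[s(t),\infty)$ and satisfies $\|u_t\|_\infty\le M$. The map $t\mapsto\langle u_t,g\rangle$ is càdlàg for every $g\in C_b(\mathbb R)$.
* For every $\phi\in C_b^{1,2}([0,\infty)\times\mathbb R)$, writing $\phi_r=\phi(r,\cdot)$, almost surely for all $t$,

$$
\begin{aligned}
\langle u_t,\phi_t\rangle-\langle u_0,\phi_0\rangle
={}&\int_0^t\langle u_r,\partial_r\phi_r+\kappa\phi_r''\rangle\,dr+\theta\int_0^t\langle u_r,\phi_r'\rangle\,dW_r-\int_0^t\phi_r(s(r-))\,ds(r)\\
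&-\sum_{0<r\le t}\int_{s(r-)}^{s(r)}u_{r-}(x)\,\big[\phi_r(x)-\phi_r(s(r-))\big]\,dx .
\end{aligned}\tag{1}
$$

The *blow-up time* is $\varsigma=\inf\{t>0:s(t)\ne s(t-)\}$.

**Theorem 1.** *Let $\theta\neq0$, and suppose that $u_0>1$ on a set of positive Lebesgue measure. Then every weak solution satisfies*
$$\mathbb P(\varsigma\le T)>0\qquad\text{for every }T>0 .$$

### Previous results

Without noise, Hambly, Ledger and Søjmark [HLS, Theorem 1.1] showed by a first-moment argument that a jump occurs if the initial mass is concentrated close enough to the front. In that setting, $u_0>1$ on an interval does not by itself force a jump [BGTZ]. With noise, Ledger and Søjmark [LS21, Theorem 2.1] proved blow-up with positive probability for Dirac initial data in the associated McKean–Vlasov problem.

The best previous result is the blow-up theorem of Ledger and Søjmark [LS, Theorem 3.2]:

> Let $\theta\ne0$. If $v_0(y)<-\lambda\kappa$ at some $y>s_0$ where $v_0$ is right-continuous, then every weak solution satisfies $\mathbb P(\varsigma<\infty)>0$.

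Their hypothesis gives $u_0>1$ on an interval $(y,y+h)$, so Theorem 1 contains this result.

Their proof, the only one I know of, has four stages.

1. They represent every continuous weak solution by a conditional McKean–Vlasov problem, using heat-kernel smoothing and a weighted energy estimate [LS, Theorem 2.2 and §5.1].
2. They control the local mass and first moment while $W$ stays in a narrow tube [LS, Lemma 6.3].
3. They prove a local mass–moment inequality, using optional stopping and a long-time absorption estimate [LS, Lemma 6.4].
4. They choose the parameters so that these estimates contradict each other.

### What is new

The proof in Section 2 uses none of these stages. It does not even need to know that $u_t\ge0$. It also removes the right-continuity assumption and replaces $\varsigma<\infty$ by $\varsigma\le T$.

The picture behind it is due to [LS21, LS]: the noise can carry the supercritical region to the front before diffusion has time to act. The new step is to put this motion into the test function and absorb the resulting term by a change of measure. The boundary term is then bounded by a change of variables.

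Section 3 is independent of Theorem 1's proof. It gives a short proof of what [LS] call their second main contribution, and it shows that the hypothesis of Theorem 1 is sharp.

## 2. Proof of Theorem 1

We use Girsanov's theorem for a constant drift [KS, §3.5]. For $a\in\mathbb R$ and $t>0$, the process $W_r+ar$, $r\le t$, is a Brownian motion under the equivalent probability measure $d\mathbb Q=e^{-aW_t-a^2t/2}\,d\mathbb P$. Stochastic integrals are the same under $\mathbb P$ and $\mathbb Q$.

Suppose that $\mathbb P(\varsigma\le T)=0$. Then $s$ is almost surely continuous on $[0,T]$, and the sum in (1) vanishes for $t\le T$. We show that $u_0\le1$ almost everywhere.

Fix a nonnegative $f\in C_c^\infty(\mathbb R)$ and $t\in(0,T]$. Choose $c>0$ so large that $f=0$ on $[s_0+ct,\infty)$, and take
$$\phi_r(x)=f(x+cr).$$
Then $\partial_r\phi_r=c\phi_r'$. Also $\langle u_t,\phi_t\rangle=0$, because $u_t$ is supported in $[s_0,\infty)$. With $\widetilde W_r=W_r+cr/\theta$, equation (1) becomes
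$$
\langle u_0,f\rangle=\int_0^t f(s(r)+cr)\,ds(r)-\kappa\int_0^t\langle u_r,\phi_r''\rangle\,dr-\theta\int_0^t\langle u_r,\phi_r'\rangle\,d\widetilde W_r. \tag{2}
$$

*First term.* The function $b(r)=s(r)+cr$ is continuous and increasing, and $ds\le db$. Hence
$$\int_0^t f(b(r))\,ds(r)\le\int_0^t f(b(r))\,db(r)=\int_{b(0)}^{b(t)}f(x)\,dx\le\int_{\mathbb R}f\,dx .$$

*Second term.* Its absolute value is at most $\kappa tM\|f''\|_1$, whatever $c$ is.

*Third term.* Its integrand is bounded by $M\|f'\|_1$. It therefore has mean zero under the equivalent measure $\mathbb Q$ that makes $\widetilde W$ a Brownian motion on $[0,t]$.

Taking $\mathbb Q$-expectations in (2) gives
$$\int_{\mathbb R}(u_0-1)f\,dx\le\kappa tM\|f''\|_1 .$$
This inequality involves neither $c$ nor $\mathbb Q$, so we may let $t\downarrow0$. Thus $\int(u_0-1)f\,dx\le0$ for every nonnegative $f\in C_c^\infty(\mathbb R)$. Hence $u_0\le1$ almost everywhere, contrary to the hypothesis. ∎

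## 3. Complement: the minimal solution and its jumps

In this section $\theta=0$ is allowed. Put $\sigma=\sqrt{2\kappa-\theta^2}>0$. Let $\mu$ be the finite measure $u_0(x)\,dx\otimes(\text{Wiener measure})$, with coordinates $(X_0,B)$. For each path of $W$, set
$$X_t=X_0+\sigma B_t+\theta W_t .$$
Under $\mu$, the variable $X_t$ has a density bounded by $M$.

A *barrier* is a nondecreasing right-continuous function $z:[0,\infty)\to[s_0,\infty)$. Define
$$\tau_z=\inf\{t\ge0:X_t\le z(t)\},\qquad \Gamma z(t)=s_0+\mu(\tau_z\le t).$$
The infimum is attained when it is finite. The map $\Gamma$ sends barriers to barriers and is monotone. By Fubini's theorem it preserves adaptedness.

A *probabilistic solution* is an adapted barrier $s$ with $\Gamma s=s$ almost surely. This is the conditional McKean–Vlasov problem of [LS], with conditioning on $W$ written as integration against $\mu$. With $\tau=\tau_s$, the associated profile and its left limit are
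$$u_t(x)\,dx=\mu(X_t\in dx,\ \tau>t),\qquad u_{t-}(x)\,dx=\mu(X_t\in dx,\ \tau\ge t).$$
They are bounded by $M$ and supported in $[s(t),\infty)$ and $[s(t-),\infty)$ respectively. By dominated convergence, $t\mapsto\langle u_t,g\rangle$ is càdlàg for $g\in C_b$. At $t=0$ we set $s(0-)=s_0$, and $u_{0-}$ is the initial profile. Put $\Delta s(t)=s(t)-s(t-)$ and
$$G_t(y)=\int_{s(t-)}^{s(t-)+y}u_{t-}(x)\,dx,\qquad J_t=\inf\{y>0:G_t(y)<y\}.$$
The number $J_0$ depends only on the data, and $J_0=0$ is the stability condition assumed in [LS].

**Theorem 2** ([LS, Theorems 3.1, 3.3 and 3.4]). *Suppose that $J_0=0$. There is a probabilistic solution $s$ that lies almost surely below any other. The pair $(u,s)$ is a weak solution, and almost surely*
$$\Delta s(t)=J_t\qquad\text{for all }t\ge0 .$$

The total temperature increase up to time $t$ is $\lambda\kappa(s(t)-s_0)$, so this is the solution of minimal temperature increase. The rule $\Delta s=J$ is the physical jump condition of [DIRT]. It is the explicit form, given in [LS, Remark 2.4], of the rule written there as $s(t)=\lim_{\varepsilon\downarrow0}s(t;\varepsilon)$.

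For $\theta=0$ and data with a finite first moment, the jump rule for the minimal solution was proved in [CRS] using particle systems. The proof in [LS], reused in [BH], analyses the initial jump and then restarts the equation at stopping times. Step 2 below replaces both by a comparison with one explicit barrier.

The other steps follow known ideas. The iteration in Step 1 is from [CRS], who credit an early version of [DNS]. Step 3 shortens the arguments of [HLS, Proposition 1.2], [LS21, Proposition 3.5] and [LS, Theorem 3.4]. Step 4 is the computation in [LS, §5.2].

*Proof.* **Step 1: the least fixed point.** Let $z^0\equiv s_0$ and $z^{n+1}=\Gamma z^n$. This bounded sequence increases to a limit $z^\infty$. Define the adapted barrier $s(t)=z^\infty(t+)$. By induction and right-continuity, for each path of $W$,
$$\text{every barrier } z \text{ with }\Gamma z\le z\text{ satisfies }s\le z. \tag{3}$$

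On the product space, $X-X_0$ is a multiple of a Brownian motion and $\tau=\tau_s$ is a stopping time. By the strong Markov property, $\mathbb P\otimes\mu$-almost everywhere on $\{\tau<\infty\}$ there are times $r>\tau$, arbitrarily close to $\tau$, with
$$X_r<X_\tau\le s(\tau)\le z^\infty(r).$$
So if $\tau\le t<t'$, then $\tau_{z^n}\le t'$ for all large $n$. Almost surely, therefore, $\Gamma s(t)\le\lim_n\Gamma z^n(t')=z^\infty(t')$ whenever $t<t'$.

Letting $t'\downarrow t$ gives $\Gamma s\le s$. Then $\Gamma(\Gamma s)\le\Gamma s$, and (3) gives $s\le\Gamma s$. So $s$ is a probabilistic solution, and it is minimal by (3).

**Step 2: $\Delta s(t)\le J_t$ for all $t$.** Fix a path with $\Gamma s=s$. If the claim fails at $t$, choose $y\in(0,\Delta s(t))$ with $G_t(y)<y$, and put $\ell=s(t-)+y<s(t)$. The barrier $s\wedge\ell$ equals $s$ before $t$ and equals $\ell$ from $t$ on. Hence
$$\Gamma(s\wedge\ell)(t)=s_0+\mu(\tau<t)+\mu(\tau\ge t,\ X_t\le\ell)=s(t-)+G_t(y)<\ell .$$
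By right-continuity, $\Gamma(s\wedge\ell)<\ell$ on some interval $I=[t,t+h)$.

Let $z$ be the barrier equal to $\ell$ on $I$ and to $s$ elsewhere. On $I$ we have $\Gamma z=\Gamma(s\wedge\ell)<z$. Off $I$ we have $\Gamma z\le\Gamma s=s=z$. Now (3) gives $s(t)\le\ell$, a contradiction.

In particular $s(0)=s_0$, since $J_0=0$.

**Step 3: $\Delta s(t)\ge J_t$ for all $t$.** For $y\in\mathbb R$, put $F_t(y)=\mu(\tau>t,\ X_t\le s(t)+y)$. The set $\{\tau=t\}=\{\tau\ge t,\ X_t\le s(t)\}$ has $\mu$-measure $\Delta s(t)$, so
$$F_t(y)=G_t(\Delta s(t)+y)-\Delta s(t)\qquad(y\ge0).$$
Thus, if $\Delta s(t)<J_t$, then for some rational $a>0$ the time $t$ belongs to
$$E_a=\{t\ge0:F_t(y)\ge y\text{ for all }y\in[0,a]\}.$$
It suffices to show that each $E_a$ is almost surely empty.

The process $F_t(y)$ is adapted. Since $X_t$ has a density under $\mu$, it is continuous in $y$ and right-continuous in $t$. So $E_a$ is a progressive set, and it contains $\rho=\inf E_a$ when $\rho<\infty$. By the début theorem (under the usual conditions, the first entry time of a progressive set is a stopping time), $\rho$ is a stopping time. Hence, almost surely on $\{\rho<\infty\}$, there are arbitrarily small $h>0$ with $\theta W_{\rho+h}\le\theta W_\rho$.

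Fix such a path, and such an $h$ with $\delta:=s(\rho+h)-s(\rho)<a/2$. Now $\rho$, $h$ and $\delta$ are constants. The variable $Z=-\sigma(B_{\rho+h}-B_\rho)$ is a nondegenerate centred Gaussian, independent of $X_0$ and of $B$ up to time $\rho$.

If $\tau>\rho$ and $X_\rho\le s(\rho)+\delta+Z$, then $X_{\rho+h}\le s(\rho+h)$, and so $\tau\le\rho+h$. With $\mathsf E$ denoting expectation over $Z$, it follows that
$$
\begin{aligned}
\delta=\mu(\rho<\tau\le\rho+h)&\ge\mathsf E\,F_\rho(\delta+Z)\ge\mathsf E\big[(\delta+Z)^+\wedge a\big]\\
&=\delta+\mathsf E(Z-\delta)^+-\mathsf E\big(Z-(a-\delta)\big)^+>\delta .
\end{aligned}
$$
The last line uses the symmetry of $Z$ and $\delta<a-\delta$. This contradiction shows that $\rho=\infty$ almost surely.

**Step 4: equation (1).** Apply Itô's formula to $\phi(t\wedge\tau,X_{t\wedge\tau})$ and integrate against $\mu$. All integrands are bounded. The $dB$ term integrates to zero, and the stochastic Fubini theorem applies to the $dW$ term. This gives
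$$
\langle u_t,\phi_t\rangle-\langle u_0,\phi_0\rangle=\int_0^t\langle u_r,\partial_r\phi_r+\kappa\phi_r''\rangle\,dr+\theta\int_0^t\langle u_r,\phi_r'\rangle\,dW_r-\int_{\{\tau\le t\}}\phi_\tau(X_\tau)\,d\mu .
$$
By right-continuity, this holds almost surely for all $t$ at once. In the last term, write
$$\phi_\tau(X_\tau)=\phi_\tau(s(\tau-))+\big[\phi_\tau(X_\tau)-\phi_\tau(s(\tau-))\big].$$
Under $\mu$, the time $\tau$ has distribution $ds$ on $[0,\infty)$, so the first part gives the Stieltjes integral in (1).

Since $s(\tau-)\le X_\tau\le s(\tau)$, the bracket vanishes unless $\tau$ is one of the countably many jump times $r$ of $s$. At such a time,
$$\mu(\tau=r,\ X_r\in dx)=u_{r-}(x)\,\mathbf 1_{[s(r-),\,s(r)]}(x)\,dx .$$
So the bracket gives the sum in (1). ∎

**Corollary 3** (sharpness of Theorem 1). *Let $\theta\neq0$ and $J_0=0$. A weak solution with an almost surely continuous front exists if and only if $u_0\le1$ almost everywhere.*

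*Proof.* Necessity is Theorem 1. Conversely, suppose $u_0\le1$ and take the solution of Theorem 2. For $t>0$, the profile $u_{t-}$ is bounded by a translate of a Gaussian convolution of $u_0$. This convolution is everywhere less than $1$, because $u_0$ vanishes on a half-line. Hence $G_t(y)<y$ for all $y>0$, and $\Delta s(t)=J_t=0$. ∎

For $\|u_0\|_\infty<1$, existence of a continuous solution is part of [LS, Theorem 3.5]. The corollary also covers the borderline case $\|u_0\|_\infty=1$.
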